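\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\range}{\mathscr R}
\newcommand{\bigom}{\mathbf\Omega_+}
\newcommand{\cM}{\mathcal M_1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hq}{H_{\rm quen}}
\DeclareMathOperator{\Ent}{Ent}

\title{A short proof of the process-level quenched large deviation principle for random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
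We give a short proof of the level 3 quenched large deviation principle of Rassoul-Agha and Sepp\"al\"ainen for a random walk with bounded steps in an ergodic environment. Correctors, the minimax argument and the projective limit are replaced by a concatenation of path measures with a fixed endpoint. The proof also removes the irreducibility hypothesis of the original theorem.
\end{abstract}

\section{Introduction}

We begin with the model of random walk in random environment (RWRE) on $\Z^d$. An environment is a point $\w$ of a Polish space $\Omega$, on which $\Z^d$ acts by homeomorphisms $\{T_x\}$. Its law $\P$ is invariant and ergodic for this action, and $\E$ is expectation under $\P$. A continuous map assigns to each $\w$ a probability vector $(\pi_{0,z}(\w))_{z\in\range}$ on a set $\range\subset\Z^d$ of admissible steps. Put $\pi_{x,x+z}(\w)=\pi_{0,z}(T_x\w)$. The \emph{quenched} law $P_0^\w$, with expectation $E_0^\w$, is the law of the Markov chain $(X_n)_{n\ge0}$ that starts at $0$ and has these transition probabilities. Its steps are $Z_k=X_k-X_{k-1}$.

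Probability measures $Q_n$ satisfy the \emph{large deviation principle} (LDP) with a lower semicontinuous rate function $I$ if
\[
\varliminf_{n\to\infty}n^{-1}\log Q_n(O)\ge-\inf_OI
\quad\text{and}\quad
\varlimsup_{n\to\infty}n^{-1}\log Q_n(C)\le-\inf_CI
\]
for all open $O$ and closed $C$. The \emph{lower semicontinuous regularization} of a function $J$ is $J_{\rm lsc}(x)=\sup\{\inf_OJ: O\ni x\text{ open}\}$.

At level 1 one studies the velocity $X_n/n$. Quenched LDPs at this level are due to Greven and den Hollander \cite{GH} and Comets, Gantert and Zeitouni \cite{CGZ} in one dimension, and to Zerner \cite{Zer} and Varadhan \cite{Var} in general dimension. Rosenbluth \cite{Ros} found a variational formula for the rate, and Yilmaz \cite{Yil} proved a level 2 LDP. Level 3 concerns the \emph{empirical process}
\[
R_n=n^{-1}\sum_{k=0}^{n-1}\delta_{T_{X_k}\w,\,Z_{k+1,\infty}},
\]
whose quenched LDP was proved by Rassoul-Agha and Sepp\"al\"ainen \cite{RS11}.

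The difficulty is in the upper bound. The rate function is built from invariant measures whose environment marginal is absolutely continuous with respect to $\P$, and weak limits do not preserve this property. In \cite{RS11} this is overcome by the homogenization method of Kosygina, Rezakhanlou and Varadhan \cite{KRV}. A minimax theorem and weak compactness produce correctors, and the Garsia--Rodemich--Rumsey inequality shows that they are sublinear. The resulting level 2 LDPs are passed to a projective limit, whose rate then has to be identified. The later proof of Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY}, under different hypotheses, also goes through correctors.

Our proof constructs the invariant measures directly. If a path of length $n$ has a \emph{deterministic} endpoint $x$, then the environment at its end again has law $\P$. Such paths can therefore be concatenated into an exactly stationary process with an absolutely continuous environment marginal. This bounds the point-to-point partition functions by the entropy functional. A single application of H\"older's inequality then frees the endpoint. Both bounds are proved at level 3 from the start.

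Several ingredients are borrowed. Joining independent Gibbs blocks and averaging over shifts is a classical device from the variational principle of statistical mechanics; see Ruelle \cite{Rue}, and Ledrappier and Walters \cite{LW} for the variational principle relative to a factor. Subadditivity was applied to RWRE in \cite{Zer,Var}. The reduction to finitely many directions by rounding up step counts appears in \cite[Section 2]{RS14}. Averaging over a family of paths is the idea behind Morrey's inequality; compare Boivin \cite{Boi} and \cite[Appendix B]{RS11}. Our lower bound is the change of measure of \cite[Section 4]{RS11}, carried out at level 3. What we have not found in the literature is the use of concatenation to enforce absolute continuity (Lemma \ref{concat}), and the form of path averaging in Lemma \ref{growth}, which needs no irreducibility. No result of these papers is used in the proofs.

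We end with some conventions. We write $\Z_+=\{0,1,\dots\}$, $\N=\{1,2,\dots\}$, $z_{i,j}=(z_i,\dots,z_j)$ and $x_k=z_1+\dots+z_k$. A finite sequence $z_{1,n}\in\range^n$ is a \emph{word}, and $P_0^\w(z_{1,n})=P_0^\w\{Z_{1,n}=z_{1,n}\}$. The norm $|\cdot|$ on $\Z^d$ is the $\ell^\infty$-norm. Spaces $\cM(\cdot)$ of probability measures carry the weak topology, and $E^\mu[f]$ or $\mu(f)$ is the integral of $f$ under $\mu$.

\section{Main result}

The hypotheses are the following.
\begin{gather}
\text{$\range$ is finite and $\Omega$ is a compact metric space.}\label{compact}\\
\text{$\range$ generates $\Z^d$ as an additive group.}\label{span}\\
\text{There is $p>d$ such that $\E[\,|\log\pi_{0,z}|^p\,]<\infty$ for all $z\in\range$.}\label{moment}
\end{gather}
By \eqref{moment}, almost surely every word has positive $P_0^\w$-probability.

The empirical process is a probability measure on the compact space $\bigom=\Omega\times\range^\N$. We denote the coordinates on this space by $(\w,Z_{1,\infty})$ and the shift by
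\[
S(\w,z_{1,\infty})=(T_{z_1}\w,z_{2,\infty}).
\]
Thus $nR_n(f)=\sum_{k<n}f\circ S^k$. Let $\cA$ be the convex set of $S$-invariant $\mu\in\cM(\bigom)$ whose $\Omega$-marginal $\mu_0$ satisfies $\mu_0\ll\P$.

An $S$-invariant $\mu$ has a unique shift-invariant extension $\bar\mu$ to $\Omega\times\range^\Z$. Put $q_\mu(z)=\bar\mu\{Z_1=z\mid\w,Z_{-\infty,0}\}$ and define
\begin{equation}\label{Hdef}
H(\mu)=\begin{cases}
\displaystyle E^{\bar\mu}\Big[\sum_{z\in\range}q_\mu(z)\log\frac{q_\mu(z)}{\pi_{0,z}(\w)}\Big]&\text{if }\mu\in\cA,\\[2mm]
\infty&\text{otherwise.}
\end{cases}
\end{equation}
The expectation is the relative entropy denoted by $H(\mu_-\times q_\mu\,|\,\mu_-\times p^-)$ in \cite{RS11}. In particular $H\ge0$.

\begin{theorem}\label{main}
Let $\P$ be ergodic and assume \eqref{compact}--\eqref{moment}. Then $H$ is convex, and for $\P$-a.e.\ $\w$ the laws $P_0^\w\{R_n\in\cdot\}$ satisfy the LDP on $\cM(\bigom)$ with rate function $\Hq=H_{\rm lsc}$.
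\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{RS11} is this statement with \eqref{span} replaced by the stronger assumption that every $x\in\Z^d$ is a sum of elements of $\range$. Theorem \ref{main} also covers space-time walks and walks with a forbidden direction.
\end{remark}

\begin{remark}
Such walks are treated in \cite{RSY} when $\log\pi_{0,z}$ lies in a class $\mathcal L$, defined by a uniform bound on sums along line segments. This does not follow from \eqref{moment}. Take $\range=\{e_1,e_2\}$ and $\Omega=[0,1]^\Z$ with product Lebesgue measure. Let $T_{e_1}$ be the identity, $T_{e_2}$ the shift, and $\pi_{0,e_1}=1-\pi_{0,e_2}=\w_0$. Theorem \ref{main} applies. But $\log\pi_{x,x+e_1}$ is unbounded and constant along horizontal lines, so $\log\pi_{0,e_1}\notin\mathcal L$.
\end{remark}

\section{Entropy and preparation for the proofs}

Besides Birkhoff's theorem, we use three classical results.

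\emph{Kingman's theorem} \cite{Kin}. Let $T$ preserve $\P$. Suppose $G_m\in L^1(\P)$ satisfy $G_{m+k}\ge G_m+G_k\circ T^m$ and $\sup_m\E[G_m]/m<\infty$. Then $G_m/m$ converges a.s.\ and in $L^1$ to a $T$-invariant limit.

\emph{The multiparameter ergodic theorem} \cite[Appendix 14.A]{Geo}. If $G\in L^1(\P)$, then $n^{-d}\sum_{|y|\le n}G(T_y\w)$ converges a.s.\ to a finite limit.

\emph{Convex duality} \cite[Chapter I]{ET}. Let $J:\cM(\bigom)\to[0,\infty]$ be convex and not identically infinite. For $f\in C(\bigom)$ put $J^*(f)=\sup_\mu\{\mu(f)-J(\mu)\}$. Then $J_{\rm lsc}(\mu)=\sup_f\{\mu(f)-J^*(f)\}$.

For a random variable $Y$ with finitely many values, let
\[
\Ent_\mu(Y\mid\cG)=-E^\mu\Big[\sum_y\mu\{Y=y\mid\cG\}\log\mu\{Y=y\mid\cG\}\Big]
\]
be its conditional Shannon entropy. We use its elementary properties. It obeys the chain rule, decreases as $\cG$ grows, and is continuous along increasing sequences of $\sigma$-algebras. It is also concave in $\mu$, since revealing the component of a mixture can only decrease it. For $S$-invariant $\mu$ and $\ell\ge0$ set
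\[
h_\ell(\mu)=\Ent_\mu(Z_{\ell+1}\mid\w,Z_{1,\ell})
\quad\text{and}\quad
h(\mu)=\Ent_{\bar\mu}(Z_1\mid\w,Z_{-\infty,0}).
\]

\begin{lemma}\label{entropy}
For $S$-invariant $\mu$ we have $h_\ell(\mu)\searrow h(\mu)$ and $n^{-1}\Ent_\mu(Z_{1,n}\mid\w)\to h(\mu)$. The function $H$ is convex, and
\begin{equation}\label{split}
H(\mu)=-E^\mu[\log\pi_{0,Z_1}]-h(\mu)\qquad\text{for }\mu\in\cA.
\end{equation}
\end{lemma}

\begin{proof}
Given $Z_{1,\ell}$, the environments $\w$ and $T_{X_\ell}\w$ determine each other. By invariance, therefore, $h_\ell(\mu)=\Ent_{\bar\mu}(Z_1\mid\w,Z_{1-\ell,0})$, which decreases to $h(\mu)$. The chain rule $\Ent_\mu(Z_{1,n}\mid\w)=\sum_{\ell<n}h_\ell(\mu)$ gives the second limit. Splitting the logarithm in \eqref{Hdef} gives \eqref{split}. Finally, $h$ is a limit of concave functions, so $H$ is convex.
\end{proof}

Let $\lambda\in\cA$ be the measure under which $\w$ has law $\P$ and the steps are i.i.d.\ uniform on $\range$, independent of $\w$. By \eqref{moment}, $H(\lambda)<\infty$. Hence $H^*(f)$ is finite for every $f\in C(\bigom)$.

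Lastly, $R_n$ depends only weakly on the steps after time $n$. If two step sequences agree up to time $n$, then after $k<n$ shifts they have the same environment and the same first $n-k$ steps. Uniform continuity of $f\in C(\bigom)$ thus gives
\begin{equation}\label{tail}
\delta_n(f):=\sup\big\{|R_n(f)(\w,z_{1,\infty})-R_n(f)(\w,z'_{1,\infty})|:\ \w\in\Omega,\ z_{1,n}=z'_{1,n}\big\}\longrightarrow0.
\end{equation}

\section{Lower bound}

We first treat measures $\mu\in\cA$ such that $\mu\ge\e\lambda$ for some $\e>0$. Fix $\ell\ge1$. Under such a $\mu$, the law of $(\w,Z_{1,\ell+1})$ is equivalent to the product of $\P$ and counting measure. So we can choose a strictly positive version of
\[
q(\w,z_{1,\ell+1})=\mu\{Z_{\ell+1}=z_{\ell+1}\mid\w,\,Z_{1,\ell}=z_{1,\ell}\}.
\]
Put $\eta_k=(T_{X_k}\w,Z_{k+1,k+\ell})$. Define $\mu^{(\ell)}\in\cM(\bigom)$ by giving $\eta_0$ the law it has under $\mu$ and setting
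\[
\mu^{(\ell)}\{Z_{k+\ell+1}=z\mid\w,Z_{1,k+\ell}\}=q(\eta_k,z),\qquad k\ge0.
\]
The measures $\mu^{(\ell)}$ and $\mu$ give the same law to $(\w,Z_{1,\ell+1})$. Hence $\mu^{(\ell)}\to\mu$ as $\ell\to\infty$.

\begin{lemma}\label{ergodic}
The measure $\mu^{(\ell)}$ is $S$-invariant and ergodic.
\end{lemma}

\begin{proof}
Under $\mu^{(\ell)}$ the sequence $(\eta_k)$ is a Markov chain. It determines $(\w,Z_{1,\infty})$, and $S$ acts on it as the time shift. It is stationary because $(\eta_0,\eta_1)$ has the same law as under $\mu$.

An invariant event of a stationary Markov chain is a.s.\ of the form $\{\eta_0\in B\}$, with $\one_B(\eta_k)=\one_B(\eta_0)$ a.s.\ for all $k$. Since $q>0$, the law of $(\w,Z_{1,2\ell})$ is equivalent to the product of $\P$ and counting measure. Taking $k=\ell$, we get
\[
\one_B(\w,z_{1,\ell})=\one_B(T_{x_\ell}\w,z_{\ell+1,2\ell})\qquad\text{for all $z_{1,2\ell}$ and $\P$-a.e.\ }\w.
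\]
Varying $z_{\ell+1,2\ell}$ shows that $\one_B$ is a.e.\ equal to a function $\beta(\w)$ of the environment alone. Taking $k=1$ gives $\beta\circ T_z=\beta$ a.s.\ for all $z\in\range$. By \eqref{span} and the ergodicity of $\P$, the function $\beta$ is a.s.\ constant.
\end{proof}

\begin{lemma}\label{lower}
Let $O\subset\cM(\bigom)$ be open and $\mu\in O$. Then for $\P$-a.e.\ $\w$,
\[
\varliminf_{n\to\infty}n^{-1}\log P_0^\w\{R_n\in O\}\ge-H(\mu).
\]
\end{lemma}

\begin{proof}
We may assume $H(\mu)<\infty$. For small $\e>0$ the measure $(1-\e)\mu+\e\lambda$ lies in $O\cap\cA$, and by convexity its $H$-value is at most $(1-\e)H(\mu)+\e H(\lambda)$. So it suffices to treat the case $\mu\ge\e\lambda$.

Choose $\ell$ with $\nu=\mu^{(\ell)}\in O$, and let $\nu^\w$ be the conditional law of the steps under $\nu$, given $\w$. For $n>\ell$,
\[
\nu^\w(Z_{1,n})=\nu^\w(Z_{1,\ell})\prod_{k=0}^{n-\ell-1}q(\eta_k,Z_{k+\ell+1}),
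\]
and $E^\nu[-\log q(\eta_0,Z_{\ell+1})]=h_\ell(\mu)<\infty$. By Lemma \ref{ergodic} and Birkhoff's theorem, $\nu$-a.s.\ we have $R_n\to\nu$ and
\[
\frac1n\log\frac{\nu^\w(Z_{1,n})}{P_0^\w(Z_{1,n})}\longrightarrow-h_\ell(\mu)-E^\mu[\log\pi_{0,Z_1}]\le H(\mu).
\]
The inequality comes from Lemma \ref{entropy}. Since $\nu_0=\mu_0\ge\e\P$, both limits hold $\nu^\w$-a.s.\ for $\P$-a.e.\ $\w$.

Fix such an $\w$ and $c>H(\mu)$. Let $W_n$ be the set of words $z_{1,n}$ such that $P_0^\w(z_{1,n})\ge e^{-nc}\nu^\w(z_{1,n})$ and $R_n\in O$ for every continuation $z_{n+1,\infty}$. The two limits and \eqref{tail} give $\nu^\w(W_n)\to1$. Now
\[
P_0^\w\{R_n\in O\}\ge P_0^\w(W_n)\ge e^{-nc}\nu^\w(W_n).
\]
Let $n\to\infty$ and then $c\searrow H(\mu)$.
\end{proof}

\section{Upper bound}

The aim of this section is the following bound.

\begin{theorem}\label{pressure}
For each $f\in C(\bigom)$ and $\P$-a.e.\ $\w$,
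\[
\varlimsup_{n\to\infty}n^{-1}\log E_0^\w\big[e^{nR_n(f)}\big]\le H^*(f).
\]
\end{theorem}

Fix $f$. After subtracting a constant we may assume, throughout this section, that
\begin{equation}\label{normal}
H^*(f)=0.
\end{equation}
Give each word the weight
\[
w(\w,z_{1,n})=\log P_0^\w(z_{1,n})+\min_{z_{n+1,\infty}}\sum_{k=0}^{n-1}f\big(S^k(\w,z_{1,\infty})\big).
\]
Because of the minimum, $w(\w,z_{1,n+m})\ge w(\w,z_{1,n})+w(T_{x_n}\w,z_{n+1,n+m})$.

The \emph{type} of a word is the vector $a\in\Z_+^\range$ that counts how often each step occurs. All words of type $a$ have length $|a|_1=\sum_za_z$ and endpoint $x(a)=\sum_za_zz$. Define $F_0=0$ and, for $a\ne0$,
\[
F_a(\w)=\log\sum_{z_{1,n}\text{ of type }a}e^{w(\w,z_{1,n})}.
\]
We have $F_a\le|a|_1\|f\|_\infty$. Keeping only one word in the sum and using \eqref{moment}, we see that $F_a\in L^p(\P)$. Concatenating words gives
\begin{equation}\label{super}
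F_{a+b}(\w)\ge F_a(\w)+F_b(T_{x(a)}\w).
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}\label{concat}
Let $a\ne0$ be a type, and let $B\subset\Omega$ be an event that is $T_{x(a)}$-invariant up to a null set. Then $\E[F_a\one_B]\le0$.
\end{lemma}

\begin{proof}
Assume $\P(B)>0$ and write $n=|a|_1$, $x=x(a)$. Let
\[
Q^\w(z_{1,n})=e^{w(\w,z_{1,n})-F_a(\w)},
\]
a probability measure on the words of type $a$. Define $\rho\in\cM(\bigom)$ as follows. The environment has law $\P(\,\cdot\mid B)$. Given $\w$, the blocks $Z_{jn+1,(j+1)n}$, $j\ge0$, are independent with laws $Q^{T_{jx}\w}$.

Under $\rho$ we have $X_n=x$, and $T_x$ preserves $\P(\,\cdot\mid B)$. Hence $\rho$ is $S^n$-invariant, and
\[
\mu=n^{-1}\sum_{k=0}^{n-1}\rho\circ S^{-k}
\]
is $S$-invariant. If $\P(N)=0$, then $\rho\{T_{X_k}\w\in N\}\le\sum_y\P\{T_y\w\in N\mid B\}=0$. So $\mu\in\cA$.

By the definitions of $\mu$ and $w$,
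\begin{equation}\label{energy}
nE^\mu[f+\log\pi_{0,Z_1}]=E^\rho\Big[\sum_{k<n}f\circ S^k+\log P_0^\w(Z_{1,n})\Big]\ge E^\rho[w(\w,Z_{1,n})].
\end{equation}
These expectations are finite because $\rho_0\le\P/\P(B)$.

Next we bound the entropy of $\mu$. Let $s=\Ent_\rho(Z_{1,n}\mid\w)$. The blocks are conditionally independent and $\rho_0$ is $T_x$-invariant, so $\Ent_\rho(Z_{1,jn}\mid\w)=js$. For $0\le k<n$,
\begin{align*}
\Ent_\rho(Z_{k+1,k+jn}\mid T_{X_k}\w)&\ge\Ent_\rho(Z_{k+1,k+jn}\mid\w,Z_{1,k})\\
&=\Ent_\rho(Z_{1,k+jn}\mid\w)-\Ent_\rho(Z_{1,k}\mid\w)\ \ge\ js-n\log|\range|.
\end{align*}
The left side is $\Ent_{\rho\circ S^{-k}}(Z_{1,jn}\mid\w)$. By concavity, $\Ent_\mu(Z_{1,jn}\mid\w)\ge js-n\log|\range|$. Divide by $j$ and let $j\to\infty$. Lemma \ref{entropy} gives
\begin{equation}\label{ent}
nh(\mu)\ge s=E^\rho[-\log Q^\w(Z_{1,n})]=\E[F_a\mid B]-E^\rho[w(\w,Z_{1,n})].
\end{equation}
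Adding \eqref{energy} and \eqref{ent}, and using \eqref{split} and \eqref{normal}, we obtain
\[
\E[F_a\mid B]\le n\big(\mu(f)-H(\mu)\big)\le nH^*(f)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{rays}
For every type $c\ne0$, $\lim_{m\to\infty}m^{-1}F_{mc}\le0$ holds $\P$-a.s.
\end{lemma}

\begin{proof}
By \eqref{super} and Kingman's theorem, $m^{-1}F_{mc}$ converges a.s.\ and in $L^1$ to a $T_{x(c)}$-invariant limit $G$. The event $B=\{G>0\}$ is invariant under each $T_{x(mc)}$. Lemma \ref{concat} gives $\E[G\one_B]=\lim_m m^{-1}\E[F_{mc}\one_B]\le0$, so $\P(B)=0$.
\end{proof}

To pass from rays to all types, we need to know that a short extension of a path is cheap wherever the path ends. Only here do we use $p>d$.

\begin{lemma}\label{growth}
For $\P$-a.e.\ $\w$ there is $C(\w)<\infty$ such that
\[
F_b(T_{x(a)}\w)\ge-C(\w)\,m^{1-d/p}\,n^{d/p}
\]
for all integers $1\le m\le n$ and all types $a,b$ with $|a|_1=n$ and $m\le b_z\le2m$ for every $z\in\range$.
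\end{lemma}

\begin{proof}
Let $g=\max\{|F_v|:v\in\{0,1,2,3\}^\range\}\in L^p(\P)$ and $L=(1+2|\range|)\max_{z\in\range}|z|$. By the multiparameter ergodic theorem, for a.e.\ $\w$,
\[
M(\w)=\sup_{n\ge1}\,n^{-d}\sum_{|y|\le Ln}g(T_y\w)^p<\infty.
\]
Fix such an $\w$. We go from type $0$ to type $b$ along a random route. Let $(U_z)_{z\in\range}$ be i.i.d.\ uniform on $[0,1)$, with probability $\mathbf P$ and expectation $\mathbf E$. For $t=0,\dots,m$ put $\tau_t=\min(t,m-t)$ and
\[
b_z(t)=\big\lfloor tb_z/m+\tau_tU_z\big\rfloor,\qquad Y_t=x\big(a+b(t)\big).
\]
Then $b(0)=0$ and $b(m)=b$. Since $1\le b_z/m\le2$ and $|\tau_{t+1}-\tau_t|\le1$, each increment $b(t+1)-b(t)$ lies in $\{0,1,2,3\}^\range$. Hence $|Y_t|\le Ln$, and \eqref{super} gives
\begin{equation}\label{route}
F_b(T_{x(a)}\w)\ge-\sum_{t=0}^{m-1}g(T_{Y_t}\w).
\end{equation}

For fixed $t$ the variables $b_z(t)$, $z\in\range$, are independent. Each takes any given value with probability at most $(\tau_t\vee1)^{-1}$. By \eqref{span}, $\range$ contains $d$ linearly independent steps. Once the counts of the other steps are given, $Y_t$ determines the counts of these $d$ steps. Therefore $\mathbf P\{Y_t=y\}\le(\tau_t\vee1)^{-d}$ for all $y$, and H\"older's inequality gives
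\[
\mathbf E[g(T_{Y_t}\w)]\le\big(\mathbf E[g(T_{Y_t}\w)^p]\big)^{1/p}\le(\tau_t\vee1)^{-d/p}\big(M(\w)n^d\big)^{1/p}.
\]
Take the $\mathbf E$-expectation of \eqref{route}, whose left side does not depend on $(U_z)$. The claim follows because, for $p>d$,
\[
\sum_{t=0}^{m-1}(\tau_t\vee1)^{-d/p}\le1+2\sum_{j=1}^mj^{-d/p}\le\frac{3\,m^{1-d/p}}{1-d/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pressure}]
There are at most $(n+1)^{|\range|}$ types of length $n$. So
\[
E_0^\w\big[e^{nR_n(f)}\big]\le e^{n\delta_n(f)}(n+1)^{|\range|}\max_{|a|_1=n}e^{F_a(\w)}.
\]
By \eqref{tail} and \eqref{normal}, it suffices to show that $\varlimsup_n n^{-1}\max_{|a|_1=n}F_a\le0$ a.s.

Fix $K\in\N$ and let $m=\lceil n/K\rceil$. Given $a$ with $|a|_1=n$, put $c_z=\lfloor a_z/m\rfloor+2$ and $b=mc-a$. Then $m<b_z\le2m$, and $c$ lies in the finite set $\{2,\dots,K+2\}^\range$, which does not depend on $n$. By \eqref{super} and Lemma \ref{growth},
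\[
F_a(\w)\le F_{mc}(\w)-F_b(T_{x(a)}\w)\le\max_{c'\in\{2,\dots,K+2\}^\range}F_{mc'}(\w)+C(\w)\,m^{1-d/p}n^{d/p}.
\]
Since $m/n\to1/K$, Lemma \ref{rays} now gives, a.s.,
\[
\varlimsup_{n\to\infty}n^{-1}\max_{|a|_1=n}F_a(\w)\le C(\w)\,K^{-(1-d/p)}.
\]
Let $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Convexity of $H$ is part of Lemma \ref{entropy}.

For the lower bound, fix a countable base of the compact metrizable space $\cM(\bigom)$. In each base set choose a sequence along which $H$ approaches its infimum over that set. Apply Lemma \ref{lower} to these countably many sets and measures. Every open set is a union of base sets, so outside a single $\P$-null set,
\[
\varliminf_{n\to\infty}n^{-1}\log P_0^\w\{R_n\in O\}\ge-\inf_OH=-\inf_O\Hq\qquad\text{for all open }O.
\]

For the upper bound, note that both sides of the inequality in Theorem \ref{pressure} change by at most $\|f-f'\|_\infty$ when $f$ is replaced by $f'$. As $C(\bigom)$ is separable, the inequality holds for all $f$ outside a single $\P$-null set. Fix $\w$ outside this set. Let $C\subset\cM(\bigom)$ be closed, hence compact, and let $c<\inf_C\Hq$. By convex duality, the open sets
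\[
O_f=\{\mu:\mu(f)-H^*(f)>c\},\qquad f\in C(\bigom),
\]
cover $C$, and so finitely many of them do. For each $f$, Markov's inequality and Theorem \ref{pressure} give
\[
P_0^\w\{R_n\in O_f\}\le e^{-n(c+H^*(f))}E_0^\w\big[e^{nR_n(f)}\big]\le e^{-nc+o(n)}.
\]
Therefore $\varlimsup_n n^{-1}\log P_0^\w\{R_n\in C\}\le-c$. Letting $c\nearrow\inf_C\Hq$ completes the proof. \qed

\end{document}
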